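# Finite homotopy groups and the Lavrentiev gap for manifold-valued maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For compact targets with finite fundamental group, we give necessary and sufficient conditions for the strong, and for the weak, density of smooth maps in all Musielak–Orlicz–Sobolev spaces with given growth exponents. Besides the conditions known for power growth, the lower homotopy groups of the target must be finite. Otherwise a double phase energy has a Lavrentiev gap as soon as $q/p>1+\alpha/m$. We also find the optimal lower growth condition that gives density for every target.

## 1. Introduction

We study the approximation by smooth maps in Sobolev spaces defined by a nonautonomous energy. Throughout,

- $M$ is a compact connected Riemannian manifold of dimension $m\ge2$, possibly with boundary;
- $N\subset\mathbb R^\nu$ is a compact connected Riemannian manifold without boundary.

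For the energy $\int|Du|^p$, the strong approximation problem is solved. If $p\ge m$, one can mollify and project [SU]. If $p<m$, Bethuel [B1] and Hang & Lin [HL] proved that smooth maps are dense exactly when $\pi_{[p]}(N)=0$ and $M$ has the $([p]-1)$-extension property. Here $M$ has the *$(j-1)$-extension property* if, for every continuous map from its $j$-skeleton to $N$, the restriction to the $(j-1)$-skeleton extends continuously to $M$. This does not depend on the cell decomposition [HL, Section 2], and it is automatic if $j=1$ or if $M$ is a ball.

For integer $p$ one may also ask for weak density. Hajłasz [H] proved it for $(p-1)$-connected targets, and Pakzad & Rivière [PR] treated further targets when $p=2$. It can fail even on a ball [B2, DV]. In Orlicz spaces close to $W^{1,m}$, strong density for all targets is due to Hajłasz, Iwaniec, Malý & Onninen [HIMO] and to Carozza & Cianchi [CC].

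The nonautonomous problem was taken up by Antonini, De Filippis & Pacchiano Camacho [ADP], whose assumptions we keep. For $1<\beta\le\gamma$, let $\Phi(\beta,\gamma)$ consist of the functions $\varphi:M\times[0,\infty)\to[0,\infty)$, measurable in $x$, convex in $t$ and vanishing exactly at $t=0$, such that

$$\frac{\varphi(x,t)}{t^\beta}\text{ is almost increasing},\qquad \frac{\varphi(x,t)}{t^\gamma}\text{ is almost decreasing},\qquad c^{-1}\le\varphi(x,1)\le c,\tag{1.1}$$

uniformly in $x$, and such that, for every $d\geq 1$,

$$\varphi(x,t)\le c_d\,(\varphi(y,t)+1)\qquad\text{if } t\le d\,\operatorname{dist}(x,y)^{-\min\{1,m/\beta\}}.\tag{1.2}$$

The model is the double phase integrand

$$\varphi(x,t)=t^p+a(x)t^q,\qquad 1<p<q,\quad 0\le a\in C^{0,\alpha}(M),\quad 0<\alpha\le1.\tag{1.3}$$

For $p\le m$, it belongs to $\Phi(p,q)$ if $q\le p+\alpha$. This is the sharp range for the approximation of unconstrained maps [BGS, BDS].

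Set $\mathcal E(u)=\int_M\varphi(x,|Du|)$ and $\varphi^-(t)=\inf_{x}\varphi(x,t)$. We call smooth maps *weakly dense* if every $u\in W^{1,\varphi}(M,N)$ is the $L^1$-limit of a sequence in $C^\infty(M,N)$ with bounded energy.

There are two density theorems in [ADP]. The first holds for all targets and requires the Carozza–Cianchi condition on $\varphi^-$. The second requires a $k$-connected target; it gives strong density if $\gamma<k+1$ and weak density if $\gamma=k+1$. We improve both by means of the condition

$$\int_1^\infty\frac{\varphi^-(t)}{t^{j+1}}\,dt=\infty.\tag{D$_j$}$$

**Theorem 1.1.** *If $\varphi\in\Phi(\beta,\gamma)$ satisfies $(\mathrm D_m)$, then $C^\infty(M,N)$ is strongly dense in $W^{1,\varphi}(M,N)$ for every $N$.*

*No weaker lower bound suffices: if $A\in\Phi(\beta,\gamma)$ is independent of $x$ and violates $(\mathrm D_m)$, then density fails for $\varphi(t)=A(t)+t^{m-1/2}$ and $N=\mathbb S^{m-1}$.*

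For $m=2$, $(\mathrm D_m)$ is the hypothesis of [ADP, Theorem 1.1]. For $m\ge3$, that theorem assumes

$$\int^\infty\Big(\frac t{\varphi^-(t)}\Big)^{\frac2{m-2}}\Big(\int_t^\infty\Big(\frac \tau{\varphi^-(\tau)}\Big)^{\frac1{m-2}}d\tau\Big)^{-m}dt=\infty .$$

Restricting the inner integral to $(t,2t)$ shows that this implies $(\mathrm D_m)$. The converse is false. Let the growth exponent of $A$ alternate between $3/2$ and $m+1$, so that each of $A(t)\le t^2$ and $A(t)\ge t^m$ holds for arbitrarily large $t$. Then $(\mathrm D_m)$ holds, but the inner integral is infinite.

The next result replaces the vanishing of the lower homotopy groups by their finiteness.

**Theorem 1.2.** *Let $1\le j<m$, and let $\varphi\in\Phi(\beta,\gamma)$ satisfy $(\mathrm D_j)$, with $\beta>j-1$. Assume that $\pi_i(N)$ is finite for $1\le i<j$ and that $M$ has the $(j-1)$-extension property.*

*(i) If $\pi_i(N)=0$ whenever $j\le i\le\gamma$ and $i<m$, then smooth maps are strongly dense in $W^{1,\varphi}(M,N)$.*

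*(ii) If $\pi_i(N)=0$ whenever $j\le i<\gamma$ and $i<m$, then smooth maps are weakly dense in $W^{1,\varphi}(M,N)$.*

The case $j=1$ recovers [ADP, Theorem 1.2]. Strong density gives convergence of the energies, so the relaxation of $\mathcal E$ from smooth maps then has no Lavrentiev gap. Our main result shows that these hypotheses are the right ones.

**Theorem 1.3.** *Let $1<\beta<\gamma$, $\beta<m$ and $j=[\beta]$. If $j\ge2$, assume that $\pi_1(N)$ is finite. Then smooth maps are strongly dense in $W^{1,\varphi}(M,N)$ for every $\varphi\in\Phi(\beta,\gamma)$ if and only if*

*(a) $\pi_i(N)$ is finite for $2\le i<j$;*

*(b) $\pi_i(N)=0$ whenever $j\le i\le\gamma$ and $i<m$;*

*(c) $M$ has the $(j-1)$-extension property.*

*The same equivalence holds for weak density, with $i\le\gamma$ replaced by $i<\gamma$ in (b).*

For $\beta\ge m$ no condition is needed, by Theorem 1.1. Theorem 1.2(ii) also extends Hajłasz's theorem for power growth, in a form that we have not found in the literature. The necessity part below is due to Hang & Lin [HL, Section 7].

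**Corollary 1.4.** *Let $2\le p<m$ be an integer, and let $\pi_1(N),\dots,\pi_{p-1}(N)$ be finite. Then smooth maps are weakly dense in $W^{1,p}(M,N)$ if and only if $M$ has the $(p-1)$-extension property.*

Conditions (b) and (c) express density in every $W^{1,s}$ with $\beta\le s\le\gamma$. Condition (a) comes from the following counterexample.

**Theorem 1.5.** *Let $\pi_1(N)$ be finite and $\pi_i(N)$ be infinite, where $2\le i\le m-2$. Let $i<p<m$, $0<\alpha\le1$ and*

$$\frac qp>1+\frac\alpha m.\tag{1.4}$$

*(i) There are $\varphi$ as in (1.3) and $u\in W^{1,\varphi}(M,N)$, smooth outside one point, such that $u$ is not the $L^1$-limit of smooth maps with bounded energy.*

*(ii) If $M$ is a Euclidean ball, there are $\varphi$ as in (1.3) and $u_0\in C^\infty(M,N)$ such that, among maps equal to $u_0$ on $\partial M$,*
$$\inf_{W^{1,\varphi}(M,N)}\mathcal E<\inf_{C^\infty(M,N)}\mathcal E .$$

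*The bound (1.4) is optimal. If $M$ is a ball of dimension $m\ge4$, $N=\mathbb{CP}^2$, $3\le p<q<4$ and $q/p\le1+\alpha/m$, then smooth maps are strongly dense for every $\varphi$ as in (1.3).*

For example, smooth maps from the $4$-ball to $\mathbb{CP}^2$ are dense in $W^{1,s}$ for all $s\ge3$. Yet density can fail for (1.3) when $3\le p<4$ and $p+\alpha p/4<q\le p+\alpha$, although all maps are bounded.

**Remark 1.6.** We do not characterize the targets with infinite fundamental group when $2\le\beta<m$. Some of them do have the density property: a map from a ball to $\mathbb S^1$ lifts to a real function [BZ], which can be truncated and mollified. Nor do we decide the range $q/p\le1+\alpha/m$ for every target.

Section 2 collects notation and auxiliary results. Section 3 proves Theorems 1.1–1.3, the last one using Theorem 1.5(i). Section 4 proves Theorem 1.5.

## 2. Preliminaries

### 2.1. Notation

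We write $r_l=2^{-l}$, and $\mathcal M$ for the Hardy–Littlewood maximal operator. Constants $c$ may change from line to line but do not depend on the scales. Fix $\varepsilon>0$ and a smooth compactly supported map $\Pi:\mathbb R^\nu\to\mathbb R^\nu$ which is the nearest point projection on the $3\varepsilon$-neighbourhood of $N$. HEP stands for the homotopy extension property of CW pairs.

### 2.2. Young functions and Musielak–Orlicz spaces

By (1.1),

$$c^{-1}\lambda^\beta\varphi(x,t)\le\varphi(x,\lambda t)\le c\lambda^\gamma\varphi(x,t)\qquad(\lambda\ge1).\tag{2.1}$$

If $\beta\le m$, then (1.1) and (1.2) give

$$\varphi(x,1/r)\le c_d\,\varphi(y,1/r)\qquad\text{for } r\le1,\ \operatorname{dist}(x,y)\le dr.\tag{2.2}$$

The space $W^{1,\varphi}(M,N)$ consists of the maps $u\in W^{1,1}(M,N)$ with $\mathcal E(u)<\infty$. Since $\varphi$ is doubling, $u_n\to u$ strongly if and only if $u_n\to u$ in $L^1$ and $\mathcal E(u_n-u)\to0$. The inclusions $W^{1,\gamma}\subset W^{1,\varphi}\subset W^{1,\beta}$ are continuous.

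### 2.3. The double of $M$ and cubical decompositions

Let $\hat M=M$ if $\partial M=\emptyset$. Otherwise let $\hat M$ be the double of $M$, with a smooth metric. We extend $\varphi$ and all Sobolev maps to $\hat M$ by reflection. This preserves (1.1) and (1.2), because the folding map is Lipschitz.

Realize a smooth triangulation of $M$ in a standard simplex and apply $x\mapsto x/|x|_\infty$. This identifies $M$, in a bi-Lipschitz way, with a union $X$ of faces of a unit cube. Let $X_l$ be its subdivision into cubes of side $r_l$, and $X_l^i$ the $i$-skeleton. Cells are closed. **Lipschitz constants and norms on an $i$-cell always refer to its parametrization by $[0,1]^i$.** Integrals of $\varphi$ refer to the metric of $M$.

### 2.4. Topological tools

**Theorem 2.1.** *Let $1<s<m$ and $k=[s]$.*

*(a) [HL, Theorem 6.2] Let $v\in W^{1,s}(M,N)$ be continuous outside the dual $(m-k-1)$-skeleton of $X_l$. Then $v$ is a strong limit of smooth maps if and only if $v|_{X_l^k}$ extends continuously to $M$.*

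*(b) [B1, Theorem 3], [HL, Section 7] If $s$ is not an integer, every weak limit in $W^{1,s}(M,N)$ of a sequence of smooth maps is a strong limit of smooth maps.*

The case with boundary follows from the closed case by reflection, since Lipschitz maps are strong limits of smooth ones.

We also use two theorems of Serre [S]. The homotopy groups of a simply connected closed manifold are finitely generated. If $\pi_i$ is the first infinite one, the Hurewicz map $\pi_i\otimes\mathbb R\to H_i(\,\cdot\,;\mathbb R)$ is an isomorphism.

**Lemma 2.2.** *Let $j\le k<m$, let $M$ have the $(j-1)$-extension property, and let $\pi_i(N)=0$ for $j\le i<k$. Then $M$ has the $(k-1)$-extension property. If also $\pi_k(N)=0$, every continuous $f:X_l^k\to N$ extends to $M$.*

*Proof.* Given $f:X_l^k\to N$, choose $F:M\to N$ equal to $f$ on $X_l^{j-1}$. Proceeding cell by cell, $F$ and $f$ are homotopic on $X_l^{k-1}$, and on $X_l^k$ if $\pi_k(N)=0$. Apply HEP. ∎

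The next compactness argument is standard in quantitative topology; compare [FW, V].

**Lemma 2.3.** *For $i\ge1$ and $L>0$ there is $L'$ with the following property. If $f:[0,1]^i\to N$ is continuous and $L$-Lipschitz on each facet, there is an $L'$-Lipschitz map $f':[0,1]^i\to N$ with the same boundary values. If $\pi_i(N)$ is finite, $f'$ can be chosen homotopic to $f$ relative to the boundary.*

*Proof.* By Arzelà–Ascoli, the possible boundary values have a finite $\varepsilon$-net. For each element of the net choose a Lipschitz extension. If $\pi_i(N)$ is finite, choose one in each of the finitely many relative homotopy classes. Given $f$, join its boundary values to a nearby element of the net across a collar, by linear interpolation followed by $\Pi$. Attaching this collar is a bijection between relative homotopy classes. Fill the inner cube with the appropriate chosen extension. ∎

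### 2.5. Estimates for mollified maps

Embed $\hat M$ in a Euclidean space, with nearest point projection $P$. Let $z$ be a random vector with a smooth density, supported in a ball so small that $P(x+tz)$ is defined and lies in $B(x,t)$ for $x\in\hat M$ and $0<t\le2$. By the coarea formula,

$$\mathbb E\,h(P(x+tz))\le ct^{-m}\int_{B(x,t)}h\qquad(h\ge0).\tag{2.3}$$

Fix $u\in W^{1,\varphi}(M,N)$, and put $g=|Du|$ and $u_t(x)=\mathbb E\,u(P(x+tz))$. This is a convolution of $u\circ P$. Thus it is smooth, $u_t\to u$ and $Du_t\to Du$ almost everywhere as $t\to0$, and

$$|Du_t(x)|+|\partial_tu_t(x)|\le c\min\Big\{\frac1t,\ t^{-m}\int_{B(x,t)}g\Big\}.\tag{2.4}$$

The following lemma is essentially the linear approximation result of [BGS].

**Lemma 2.4.** *$\Pi\circ u_t\to u$ in $W^{1,\varphi}(M,\mathbb R^\nu)$ as $t\to0$.*

*Proof.* Let $\tau=|Du_t(x)|$ and $B=B(x,t)$. By (2.4) and Hölder's inequality, $\tau\le ct^{-\min\{1,m/\beta\}}$. Hence $\varphi(x,\tau)\le c(1+\inf_B\varphi(\cdot,\tau))$.

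For a small constant $\delta>0$, (2.4) also gives $\tau\le ct^{-m}\int_{B\cap\{g>\delta\tau\}}g$. On the latter set, $\varphi(y,\tau)^{1/\beta}g\le c\tau\varphi(y,g)^{1/\beta}$ by (2.1). Therefore

$$\varphi(x,|Du_t|)\le c+c\big(\mathcal M[\varphi(\cdot,g)^{1/\beta}]\big)^\beta\in L^1 .$$

Since $D(\Pi\circ u_t)\to Du$ almost everywhere, dominated convergence applies. ∎

Fix $s\in(1,\beta)$, a large constant $K_0=K_0(M)$, and $\eta\in(0,1)$. For $0<r\le1$ set $B^*(x,r)=B(x,(K_0+2)r)$ and

$$h_{x,r}=r\,\mathcal M\big(g\,\mathbf 1_{B^*(x,r)\cap\{g>\eta/r\}}\big),\qquad T(x,r)=r^{-m}\int_{\hat M}h_{x,r}^s .$$

**Lemma 2.5.** *The following bounds hold on $B(x,K_0r)$, with $c$ independent of $\eta$.*

*(a) $r|Du_t|+r|\partial_tu_t|\le c(\eta+h_{x,r})$ for $0<t\le2r$.*

*(b) If $T(x,r)\le\eta^s$, there is $y_0\in N$ such that $|u_t-y_0|\le c\eta$ for $r\le t\le2r$, and $|u_t-y_0|\le c(\eta+h_{x,r})$ for $0<t\le r$.*

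*Proof.* Part (a) follows from (2.4) by splitting $g$ at height $\eta/r$.

In (b), there is $x'\in B(x,r)$ with $h_{x,r}(x')\le c\eta$ and $u_t(x')\to y_0\in N$ as $t\to0$. The first property gives $r^{1-m}\int_{B^*}g\le c\eta$. By (2.4), the oscillation of $(y,t)\mapsto u_t(y)$ on $B(x,K_0r)\times[r,2r]$ is then at most $c\eta$. Integrating (a) in $t$ at $x'$ gives $|u_r(x')-y_0|\le c\eta$, which proves the first bound. Integrating (a) at an arbitrary point gives the second. ∎

From now on $\eta$ is fixed, so small that the terms $c\eta$ coming from this lemma, here and in Section 3, are less than $\varepsilon/4$. Define

$$b_l=\int_{\{g>\eta/r_l\}}(r_lg)^s\,\varphi(x,1/r_l).$$

By (2.1), the integrand is at most $c(r_lg)^{s-\beta}\varphi(x,g)$. Summing a geometric series gives

$$\sum_{l\ge0}b_l\le c\,\mathcal E(u).\tag{2.5}$$

If the balls $B^*(x_a,r_l)$ have bounded overlap, the maximal theorem in $L^s$ gives

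$$\sum_a r_l^m\,T(x_a,r_l)\inf_{B^*(x_a,r_l)}\varphi(\cdot,1/r_l)\le c\,b_l.\tag{2.6}$$

**Lemma 2.6.** *Let $\lambda_l$ be the cardinality of a maximal $r_l$-separated subset of $\Sigma_l=\{x\in\hat M:\operatorname{dist}(u_{r_l}(x),N)>\varepsilon\}$. If $(\mathrm D_j)$ holds, then $\liminf_{l\to\infty}r_l^{m-j}\lambda_l=0$.*

*Proof.* By Lemma 2.5, $T(x,r_l)>\eta^s$ on $\Sigma_l$. So (2.5) and (2.6) give $\sum_l\lambda_lr_l^m\varphi^-(1/r_l)<\infty$. On the other hand, $(\mathrm D_j)$ means that $\sum_lr_l^j\varphi^-(1/r_l)=\infty$. ∎

## 3. Density results

**Proof of Theorem 1.1.** The numbers $\lambda_l$ are integers. By Lemma 2.6 with $j=m$, the set $\Sigma_l$ is therefore empty for infinitely many $l$. For these $l$, the maps $\Pi\circ u_{r_l}$ belong to $C^\infty(M,N)$, and they converge to $u$ by Lemma 2.4.

For the second assertion, take a smooth $w:\hat M\to\mathbb R^m$ which has $0$ as a regular value and vanishes at an interior point of $M$. The map $u=w/|w|$ has finite energy, because $\int_0^1\varphi(1/r)r^{m-1}dr<\infty$. It has degree $\pm1$ on small spheres about that point, where smooth maps $M\to\mathbb S^{m-1}$ have degree zero. Convergence in $W^{1,m-1/2}$ would give, along a subsequence, uniform convergence on almost every such sphere. This is impossible. ∎

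The next proof uses Bethuel's good and bad cubes and homogeneous extension [B1], and the generic skeleta of White [W] and Hang & Lin [HL]. The use of finite homotopy groups to control a map on the bad cubes of a half-space follows Van Schaftingen's work on the extension of traces [V].

**Proof of Theorem 1.2.** By Theorem 1.1 we may assume $\beta<m$. Take $\max\{1,j-1\}<s<\beta$ in Section 2.5, and put $k=\min\{[\gamma],m\}$. Condition $(\mathrm D_j)$ forces $j\le k$. In both (i) and (ii), $\pi_i(N)=0$ for $j\le i<k$. Fix $n\ge1$.

*Step 1: choice of a grid.* Consider the continuous function on $[0,1]$ which fixes the multiples of $r_{l-1}$, is constant on the left half of each interval between them, and is affine on the right half. Applied to each coordinate, it defines $\kappa_l:X\to X$. This map preserves the cells of $X_{l-1}$. It sends each cell of $X_l$ onto a cell of $X_{l-1}$, by a coordinate projection in the parametrizations.

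Let $W$ be the mapping telescope formed from $X\times\{0\}$ and the cylinders $X\times[l-1,l]$, $1\le l\le n$, by attaching the point $(x,l-1)$ of the $l$-th cylinder to the point $(\kappa_lx,l-1)$ of the preceding piece. Its cells *of level $l$* are $\sigma\times\{l\}$ and, if $l\geq1$, $\sigma\times[l-1,l]$, with $\sigma$ a cell of $X_l$. For such a cell $e$, let $x_e$ be the centre of $\sigma$ and put

$$\mu_e=r_l^m\varphi(x_e,1/r_l).$$

We identify $X_l$ with $X\times\{l\}$. On the $l$-th cylinder define

$$\xi(x,t)=(l-t)\kappa_lx+(t-l+1)x,\qquad \xi_z=P(\xi+2^{-t}z),\qquad U=u_{2^{-t}}(\xi).$$

These maps are continuous on $W$. On a cell $e$ of level $l$, the maps $\xi$ and $\xi_z$ are $cr_l$-Lipschitz and take values in $B(x_e,K_0r_l)$; this fixes $K_0$. By (2.4), $U$ is $c$-Lipschitz on every cell.

Let $\rho=r_{l'}$ with $l'>n$. There are $C(n)\rho^{-j}$ points of $W^j$ whose images are $\rho$-dense in $\xi_z(W^j)$ for every $z$. By (2.3), the probability that $\xi_z(W^j)$ meets $\Sigma_{l'}$ is thus at most $C(n)\rho^{m-j}\lambda_{l'}$. By Lemma 2.6, we can fix $l'$ so that it is at most $1/5$.

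Call a cell $e$ *good* if

$$\operatorname{dist}(U,N)\le\varepsilon\ \text{ on } e,\qquad |u_\rho\circ\xi_z-U|\le\varepsilon\ \text{ on } e\cap W^{j-1},$$

and *bad* otherwise. The good cells form a subcomplex $G$. We claim that, for $e$ of level $l$,

$$\mathbb P(e\text{ is bad})\le c\,T(x_e,r_l).\tag{3.1}$$

This is trivial if $T(x_e,r_l)>\eta^s$. Otherwise Lemma 2.5 gives $y_0\in N$ with $|U-y_0|\le\varepsilon/4$ on $e$. On each cell $e'\subset e$ of dimension at most $j-1<s$, the same lemma and Morrey's inequality give

$$\sup_{e'}|u_\rho\circ\xi_z-y_0|\le c\eta+c\,\|h_{x_e,r_l}\circ\xi_z\|_{L^s(e')} .$$

By (2.3), the $s$-th power of the last norm has expectation at most $cT(x_e,r_l)$. There are boundedly many cells $e'$, so Markov's inequality proves (3.1).

Let $S_l$ be the sum of $\mu_e$ over the bad cells of level $l$. By (2.2), (2.6) and (3.1), $\mathbb ES_l\le cb_l$. By Markov's inequality and (2.5), with probability at least $2/5$,

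$$\xi_z(W^j)\cap\Sigma_{l'}=\emptyset,\qquad S_n\le cb_n,\qquad\sum_{l=0}^nS_l\le c\,\mathcal E(u).\tag{3.2}$$

Fix such a $z$. No topological assumption has been used so far.

*Step 2: a uniformly Lipschitz map on the $k$-skeleton.* The map $f=\Pi\circ u_\rho\circ\xi_z:W^j\to N$ is continuous. On $G^{j-1}$ it is homotopic to $\Pi\circ U$ by projected linear interpolation. By HEP we may deform $f$ so that the two maps agree there.

For $i=1,\dots,j-1$ in turn, apply the second part of Lemma 2.3 on each bad $i$-cell. Extend the resulting homotopy to $W^j$, keeping it stationary on $W^{i-1}\cup G^{j-1}$. In the end $f$ is $c$-Lipschitz on each cell of $W^{j-1}$, and it is still continuous on $W^j$.

Set $V=f$ on $W^{j-1}$ and $V=\Pi\circ U$ on $G$. The map $V$ extends continuously over each bad $j$-cell, because $f$ does. Choose a $c$-Lipschitz extension by Lemma 2.3. Do the same on the bad cells of dimension $i=j+1,\dots,k$, using $\pi_{i-1}(N)=0$. We obtain a continuous map

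$$V:W^k\cup G\to N,\qquad V=\Pi\circ U\text{ on }G,\qquad V\text{ is $c$-Lipschitz on every cell}.$$

Let $V_l$ be its restriction to $X_l\cap(W^k\cup G)$.

*Step 3: homogeneous extension.* Let $G'$ be a subcomplex of $G\cap X_n$. Let $v:X_n^k\cup G'\to N$ be Lipschitz and equal to $\Pi\circ u_{r_n}$ on $G'$. Extend $v$ to the remaining cells, in order of increasing dimension, by making it constant on the rays from their centres.

Such a cell $e$ has dimension greater than $\gamma$. Integration along the rays gives $\|Dv\|_{L^\theta(e)}\le c\|Dv\|_{L^\theta(\partial e)}$ for $1\le\theta\le\gamma$. Hence, for every $m$-cell $Q$,

$$\|Dv\|^\theta_{L^\theta(Q)}\le c\Big(1+\sum_{\sigma\subset Q,\ \dim\sigma=k}\|Dv\|^\theta_{L^\theta(\sigma)}\Big).\tag{3.3}$$

By (2.1) and (2.2),

$$\int_Q\varphi(x,|Dv|)\le c\mu_Q\big(1+\|Dv\|_{L^\gamma(Q)}^\gamma\big).\tag{3.4}$$

If $k=m$, the map $v$ is Lipschitz. Otherwise it is locally Lipschitz outside the dual $(m-k-1)$-skeleton, which has codimension at least two, so $v\in W^{1,\gamma}(M,N)$. In either case, by Theorem 2.1(a) when $k<m$,

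$$\text{if $v|_{X_n^k}$ extends continuously to $M$, then $v$ is a $W^{1,\varphi}$-limit of smooth maps.}\tag{3.5}$$

*Step 4: proof of (i).* Let $v_n$ be the homogeneous extension of $V_n$, and let $\Omega_n$ be the union of the bad $m$-cells of $X_n$. Outside $\Omega_n$ we have $v_n=\Pi\circ u_{r_n}$. By (3.2)–(3.4) and (2.5),

$$|\Omega_n|+\int_{\Omega_n}\varphi(x,|Dv_n|)\le cS_n\le cb_n\to0 .$$

Thus $v_n\to u$ strongly, by Lemma 2.4. If $k<m$, then $\pi_k(N)=0$, so $v_n|_{X_n^k}$ extends to $M$ by Lemma 2.2. Now (3.5) proves (i).

*Step 5: the topological defect.* For (ii), the only case not covered by (i) is $\gamma=k\in\{2,\dots,m-1\}$. Since $\pi_1(N)$ is finite, $\pi_k(N)$ has a finite generating set that is symmetric and $\pi_1$-invariant. The corresponding word length depends only on the free homotopy class. Define the *distance* between two maps of a $k$-cell with equal boundary values as the length of the sphere that they form.

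We construct continuous maps $f_l:X\to N$ with $f_l=V_l$ on $X_l^{k-1}$, and estimate the distance $d_l(\sigma)$ between $f_l$ and $V_l$ on the $k$-cells $\sigma$ of $X_l$. We put $d_l=0$ on cells of lower dimension.

By Arzelà–Ascoli, $V_0|_{X_0^k}$ lies in one of finitely many homotopy classes, independent of $n$. Choose a representative of each class and, by Lemma 2.2, a map on $X$ agreeing with it on $X_0^{k-1}$. Carrying this map along a homotopy to $V_0$, by HEP, gives $f_0$ with $d_0\le c$.

Given $f_{l-1}$, use HEP to find a homotopy $H:X\times[l-1,l]\to N$ which starts at $f_{l-1}\circ\kappa_l$ and equals $V$ on $X_l^{k-1}\times[l-1,l]$. Let $f_l=H(\cdot,l)$.

For a $k$-cell $\sigma$ of $X_l$, consider the sphere $\partial(\sigma\times[l-1,l])$. The map $H$ is null-homotopic on it, and differs from $V$ only on the two ends. The class of $V$ on this sphere has bounded length, by the Lipschitz bound, and it is trivial if $\sigma\times[l-1,l]$ is good. Therefore

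$$d_l(\sigma)\le d_{l-1}(\kappa_l\sigma)+c\,\mathbf 1_{\{\sigma\times[l-1,l]\text{ is bad}\}}.\tag{3.6}$$

In one variable, $\kappa_{l+1}\circ\dots\circ\kappa_n$ maps exactly one interval of level $n$ onto a given interval of level $l$, and at most $2^{n-l}$ vertices to a given vertex. So at most $c2^{(n-l)(m-k)}$ of the $k$-cells $\sigma$ of $X_n$ are mapped onto a given $k$-cell $\tau$ of $X_l$. They lie within distance $cr_l$ of $\tau$. Since $\gamma=k$, (2.1) and (2.2) give $\mu_\sigma\le c2^{-(n-l)(m-k)}\mu_\tau$ for each of them. Iterating (3.6) and using (3.2), we conclude that

$$\sum_\sigma d_n(\sigma)\mu_\sigma\le c\Big(1+\sum_{l=1}^nS_l\Big)\le c(1+\mathcal E(u)).\tag{3.7}$$

*Step 6: proof of (ii).* Let $\sigma$ be a $k$-cell with $d_n(\sigma)>0$. Deform $V_n|_\sigma$ relative to $\partial\sigma$ into a $c$-Lipschitz map that equals the base point of $N$ on a concentric cube. In that cube insert $d_n(\sigma)$ disjoint rescaled copies of fixed Lipschitz representatives of the generators. Choose them so that the resulting map $v_n$ is homotopic to $f_n$ relative to $\partial\sigma$. The $k$-energy is scale invariant, so

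$$\|Dv_n\|_{L^k(\sigma)}^k\le c\,d_n(\sigma).$$

Put $v_n=V_n$ on the other $k$-cells and on the good cells containing no modified cell. Extend $v_n$ as in Step 3. It equals $\Pi\circ u_{r_n}$ outside the union $\Omega_n$ of the $m$-cells that are bad or contain a modified cell. By (3.2)–(3.4), (3.7) and the bound $\varphi(x,1/r_n)\ge r_n^{-\beta}/c$,

$$r_n^{-\beta}|\Omega_n|+\int_{\Omega_n}\varphi(x,|Dv_n|)\le c(1+\mathcal E(u)).$$

With Lemma 2.4, this shows that $v_n\to u$ in $L^1$ with bounded energy. On $X_n^k$, the map $v_n$ is homotopic to $f_n$, so this restriction extends to $M$. Now (3.5) proves (ii). ∎

**Proof of Theorem 1.3.** Every $\varphi\in\Phi(\beta,\gamma)$ satisfies $(\mathrm D_j)$ for $j=[\beta]$. Sufficiency therefore follows from Theorem 1.2.

Conversely, assume weak density for all $\varphi\in\Phi(\beta,\gamma)$. Let $j\le i<\gamma$ and $i<m$. Take $\varphi=t^s$, with a noninteger $s\in(\beta,\gamma)$ such that $[s]=i$. The homogeneous extension of a Lipschitz map $f:X_0^i\to N$ belongs to $W^{1,s}$. By Theorem 2.1, $f$ extends continuously to $M$. By approximation and HEP, so does every continuous $f$.

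For $i=j$ this gives (c). Taking $f$ constant outside one $i$-cell, and looking at an adjacent $(i+1)$-cell, gives $\pi_i(N)=0$. Under strong density, the same argument with $s=\gamma$ covers $i=\gamma<m$.

Finally, suppose that (a) fails for some $i$, so that $2\le i\le j-1\le m-2$. Put $p=\beta$, $q=\min\{\gamma,\beta+1\}$ and $\alpha=q-p$. Then (1.3) belongs to $\Phi(\beta,\gamma)$, and (1.4) holds because $p<m$. Theorem 1.5(i) contradicts weak density. ∎

## 4. Counterexample

We detect the gap by a conserved flux, as in the examples of Zhikov [Z], Balci, Diening & Surnachev [BDS] and, for differential forms, Balci & Surnachev [BS]. The additional idea is to fold the map so that its flux is multiplied by a large integer at each scale, while the map stays bounded.

We use the disc theorem [Hi, Chapter 8, §3]: two orientation-preserving embeddings of a finite disjoint union of closed $n$-balls into a connected oriented $n$-manifold without boundary, $n\ge2$, differ by a compactly supported diffeomorphism.

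### 4.1. Proof of Theorem 1.5(i) and (ii)

We may take $i$ minimal. The universal cover $\tilde N$ is compact. By Serre's theorems, it carries a closed $i$-form $\omega$ with integral $1$ over some smooth map $\mathbb S^i\to\tilde N$.

Write $\xi=(x,y)\in\mathbb R^{m-i}\times\mathbb R^i$, and identify $\mathbb R^m$ with a chart in the interior of $M$. Let

$$R=\{|x|\le1,\ |y|\le1\},\qquad Y=\{y\in\mathbb R^i:|y|\le1/10\}.$$

For every integer $K\geq1$, the interior of $Y$ contains disjoint closed balls $Y_1,\dots,Y_K$ homothetic to $Y$ with ratio $\tau=c_iK^{-1/i}$, where $c_i>0$ depends only on $i$. By (1.4), we can choose $\sigma>0$ with $\frac{m+\alpha}q-1<\sigma<\frac mp-1$. Put $\Lambda=K^{1/(i\sigma)}$. For $K$ large, we have $\Lambda>4$ and

$$\Lambda^{p-m}\tau^{-p}<1,\qquad\vartheta:=K^{-1}\Lambda^{i(\frac{m+\alpha}q-1)}<1.\tag{4.1}$$

Fix such a $K$, and set $R_n=\Lambda^{-n}R$.

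*Step 1: the folding map.* Consider the convex open set

$$O=\{(\zeta,y')\in\mathbb C\times\mathbb R^{i-2}:\ |\operatorname{Re}\zeta|<\log2,\ -\pi<\operatorname{Im}\zeta<(2K-1)\pi,\ |y'|<1\}.$$

The map $E(\zeta,y')=\frac14(e^\zeta-1,y')$ is an orientation-preserving local diffeomorphism from $O$ into the open unit ball. It has exactly $K$ inverse branches over $Y$. By the disc theorem, there is an orientation-preserving diffeomorphism $\Theta:\mathbb R^i\to O$ such that $\psi=E\circ\Theta$ maps each $Y_l$ onto $Y$ by a homothety. In particular $\psi^{-1}(Y)=\bigcup_lY_l$.

Let $\theta(y)$ be the imaginary part of the complex coordinate of $\Theta(y)$, and define

$$H(x,y)=\big(\delta(x+\theta(y)e_1),\ \psi(y)\big).$$

If $\psi(y)=\psi(\tilde y)$ and $y\ne\tilde y$, then $|\theta(y)-\theta(\tilde y)|\ge2\pi>4$. Hence, for small $\delta\in(0,1)$, the map $H$ is an orientation-preserving embedding of $\{|\xi|\le2\}$ into $\operatorname{int}R$. The disc theorem gives a diffeomorphism $F=(F_1,F_2)$ of $\mathbb R^m$, equal to the identity outside a compact subset of $\operatorname{int}R$, such that

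$$F(\xi/\Lambda)=H(\xi)\qquad\text{for }|\xi|\le2.\tag{4.2}$$

*Step 2: the map and the coefficient.* The compact set $S=\psi^{-1}(\bigcup_lY_l)$ has nonempty interior and satisfies $\psi^{-1}(S)\subset S\subset\bigcup_l\operatorname{int}Y_l$. Choose a smooth $w:\mathbb R^i\to\tilde N$, constant outside $S$, with $\int w^*\omega=1$. The maps $w_n=w\circ\psi^n$ are constant outside $S$, and by induction

$$|Dw_n|\le c\tau^{-n},\qquad\int_Yw_n^*\omega=K^n.\tag{4.3}$$

Define

$$\tilde u(\xi)=w_n\big(F_2(\Lambda^n\xi)\big)\qquad\text{on }R_n\setminus R_{n+1},\quad n\ge0 .$$

Outside $R$ put $\tilde u=w(\chi y)$, with $\chi$ a compactly supported cutoff equal to $1$ near $R$. By (4.2), $\tilde u=w_n(\Lambda^ny)$ on both sides of $\partial R_n$. So $\tilde u$ is smooth on $M\setminus\{0\}$. By (4.1) and (4.3),

$$\int_R|D\tilde u|^p\le c\sum_n(\Lambda^{p-m}\tau^{-p})^n<\infty .$$

Let $u$ be the projection of $\tilde u$ to $N$, and let $a=\operatorname{dist}(\cdot,\operatorname{supp}Du)^\alpha$. Then $a\in C^{0,\alpha}(M)$ and $a|Du|^q=0$. Thus $u\in W^{1,\varphi}(M,N)$.

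*Step 3: chains on which $a$ is large.* Since $m-i\ge2$, we can define the discs $\Delta_n=\Lambda^{-n}(\{e_2\}\times Y)\subset\partial R_n$. We claim that there is a smooth $i$-chain $\Gamma$ in $A=R\setminus\operatorname{int}R_1$ with

$$\partial\Gamma=\partial\Delta_1-K\,\partial\Delta_0,\qquad F_2\notin\operatorname{int}Y\ \text{ on }\Gamma.\tag{4.4}$$

Start with $H\big(\{e_2\}\times(Y\setminus\bigcup_l\operatorname{int}Y_l)\big)$. This chain lies in $\partial H(R)$, and its $y$-coordinate avoids $\operatorname{int}Y$. Its boundary is $H(\partial\Delta_0)$ minus $K$ graphs over $\partial Y$, each contained in $\{x_2=\delta\}$. Join each graph to $\partial\Delta_0$ by segments with $y$ fixed. These segments lie in $R\cap\{x_2\ge\delta\}$, whereas $\operatorname{int}H(R)\subset\{x_2<\delta\}$. Applying $F^{-1}$ to the resulting chain proves the claim.

Put $Z_0=\{\xi\in A:F_2(\xi)\in S\}$ and $Z=\{0\}\cup\bigcup_{n\in\mathbb Z}\Lambda^nZ_0$. The set $Z$ is closed and invariant under dilation by $\Lambda$, and $Du=0$ on $R\setminus Z$. Moreover, $F_2\in\operatorname{int}Y$ on $Z\cap A$. This is clear on $Z_0$, and there are only two other cases:

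- if $\xi\in A\cap\Lambda^{-1}Z_0$, then $\xi\in\partial R_1$ and $\Lambda y\in S$, so $F_2(\xi)=\psi(\Lambda y)\in\bigcup_lY_l$;
- if $\xi\in A\cap\Lambda Z_0$, then $\xi\in\partial R$ and $\psi(y)\in S$, so $F_2(\xi)=y\in S$.

Thus $\Gamma$ has positive distance from $Z$.

Let $\Gamma_n=\Lambda^{-n}\Gamma$. Let $\mathcal L$ be a sufficiently small ball of matrices about the identity, with normalized measure $dL$, and put $U_n=\bigcup_{L\in\mathcal L}L\Gamma_n$. For $n\ge1$,

$$U_n\subset R,\qquad |U_n|\le c\Lambda^{-nm},\qquad a\ge c^{-1}\Lambda^{-n\alpha}\ \text{ and }\ Du=0\ \text{ on }U_n.\tag{4.5}$$

*Step 4: the flux estimate.* For $v:R\to\tilde N$ and $n\ge1$, set

$$J_n(v)=K^{-n}\int_{\mathcal L}\Big(\int_{L\Delta_n}v^*\omega\Big)dL .$$

If $|\xi|$ is comparable to $\Lambda^{-n}$, the law of $L\xi$ has density at most $c\Lambda^{nm}$. Hence $J_n(v)$ is the integral over $R$ of $v^*\omega$ against a bounded $i$-vector field. Since $p>i$, the weak continuity of minors shows that $J_n$ is continuous along weakly convergent sequences in $W^{1,p}(R,\tilde N)$.

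By (4.5) and Stokes' theorem, $\int_{L\Delta_n}\tilde u^*\omega$ does not depend on $L$. So (4.3) gives

$$J_n(\tilde u)=1\qquad\text{for all }n\ge1.\tag{4.6}$$

Now let $v$ be smooth on $R$, and put $I(v)=\int_Ra|Dv|^q$. By (4.4), $\Delta_{n+1}-K\Delta_n-\Gamma_n$ is a cycle, and $v^*\omega$ is exact. The density bound, Hölder's inequality and (4.5) give

$$|J_{n+1}(v)-J_n(v)|\le cK^{-n}\Lambda^{n(m-i)}\int_{U_n}|Dv|^i\le c\,\vartheta^nI(v)^{i/q}.$$

Since $v$ is smooth, $J_n(v)\to0$ as $n\to\infty$. Summing, we obtain

$$|J_n(v)|\le c\,\vartheta^nI(v)^{i/q}.\tag{4.7}$$

By approximation, (4.7) also holds for Lipschitz $v$.

*Step 5: conclusion.* Suppose that smooth maps converge to $u$ in $L^1$ with bounded energy. Lift them to $\tilde N$ over $R$. A subsequence of the lifts converges weakly in $W^{1,p}$ to a lift $\tilde v$ of $u$. For each deck transformation $\phi$, the Sobolev function $\operatorname{dist}(\phi\circ\tilde v,\tilde u)$ omits an interval $(0,c)$. It therefore vanishes almost everywhere for one $\phi$, and we may assume $\tilde v=\tilde u$.

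Passing to the limit in (4.7) and using (4.6) gives $1\le c\vartheta^n$ for all $n$. This contradiction proves (i).

For (ii), let $B=\{|\xi|\le2\Lambda^{-2}\}$. Then $\partial B\subset R_1\setminus R_2$, and $B$ misses every $L\Delta_1$. Let $u_0$ be the projection to $N$ of $w_1(F_2(\Lambda\,\cdot))$. It is smooth on $B$ and equals $u$ on $\partial B$.

A smooth map $v:B\to N$ with these boundary values has a lift equal to $\tilde u$ on $\partial B$. Extended by $\tilde u$, this lift is a Lipschitz map on $R$ with $J_1=1$. By (4.7), $\int_Ba|Dv|^q\ge c_0>0$, with $c_0$ independent of $v$. Multiply $a$ by a constant larger than $c_0^{-1}\int_B|Du|^p$. This leaves the energy of $u$ unchanged and produces the gap. Rescaling $B$ proves (ii). ∎

### 4.2. Optimality of (1.4)

Let $N=\mathbb{CP}^2$, and let $M,p,q$ be as in the last assertion of Theorem 1.5. Then $\pi_1(N)=\pi_3(N)=0$, and integration of a closed $2$-form $\omega$ identifies $\pi_2(N)$ with $\mathbb Z$. We use the following case of [CDMW, Theorem B]: for $L\ge1$, a null-homotopic $L$-Lipschitz map $\partial[0,1]^3\to\mathbb{CP}^2$ has a $cL$-Lipschitz extension to the cube.

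Given $u\in W^{1,\varphi}(M,N)$, perform Step 1 of the proof of Theorem 1.2 with $j=3$. We work on $X_n$, with $r=r_n$ and $f=\Pi\circ u_\rho\circ\xi_z:X_n^3\to N$. For an $m$-cell $Q$, put

$$L_Q=1+\sum_{e\subset Q,\ \dim e\in\{1,2\}}\|h_{x_Q,r}\circ\xi_z\|_{L^2(e)},\qquad\varphi_Q(t)=t^p+t^q\inf_{B^*(x_Q,r)}a .$$

For any cell $e$, let $L_e=\min_{Q\supset e}L_Q$. Lemma 2.5(a) gives $\|Df\|_{L^2(e)}\le cL_e$ on edges and $2$-cells.

By Jensen's inequality, (2.3) and the maximal theorem in $L^p$ and $L^q$,

$$\mathbb E\sum_Qr^m\varphi_Q\big((L_Q-1)/r\big)\le c\int_{\{g>\eta/r\}}\varphi(x,g)\to0\qquad(n\to\infty).$$

By Markov's inequality, we can choose $z$ satisfying (3.2) so that $\sum_{Q\text{ bad}}r^m\varphi_Q(L_Q/r)\to0$. For large $n$ and bad $Q$, this gives $L_Q/r\le r^{-m/p}$. Since $q/p\le1+\alpha/m$, it follows that $r^\alpha(L_Q/r)^{q-p}\le1$. The Hölder continuity of $a$ then yields

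$$\sum_{Q\text{ bad}}r^m\sup_{x\in Q}\varphi(x,L_Q/r)\to0.\tag{4.8}$$

Put $v=\Pi\circ u_r$ on the good cells. Since $N$ is simply connected, Lemma 2.3 extends $v$ to $X_n^2$ as a map that is $c$-Lipschitz on cells. Join $v$ to $f$ on the good cells of dimension at most two by projected linear interpolation. Extend this homotopy, as a Lipschitz map, over the bad vertices and edges.

The integral of $\omega$ over the track of a good edge $e$ is at most $cL_e$ in absolute value. On a bad edge we make it at most $1$ by adding spheres to the homotopy. For a bad $2$-cell $e$, the sphere formed by $v|_e$, $f|_e$ and the homotopy over $\partial e$ therefore has degree at most $cL_e^2$ in absolute value. Cancel this degree by inserting generators into $v|_e$ as in Step 6 of Section 3, arranged in a square array. Then $v$ is $cL_e$-Lipschitz on $e$, and it is homotopic to $f$ on $X_n^2$.

Since $f$ is defined on $X_n^3$, the map $v$ is null-homotopic on the boundary of each bad $3$-cell $e$. By [CDMW] it has a $cL_e$-Lipschitz extension to $e$. Extend $v$ homogeneously to the remaining cells.

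By (3.3) with exponents $p$ and $q$, the energy of $v$ on the bad cubes is at most a constant times the sum in (4.8). As in Step 4 of Section 3, these maps converge strongly to $u$. Finally, $M$ is a ball and $\pi_3(N)=0$, so Lemma 2.2 and (3.5) show that they are strong limits of smooth maps. This completes the proof of Theorem 1.5. ∎
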